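# Next-to-leading three-loop electroweak corrections to the $\rho$-parameter, $\sin^2\theta_{\rm eff}^{\rm lept}$ and the $W$-boson mass in the large Higgs mass limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a heavy Higgs boson, the bosonic three-loop corrections to $\rho$, $\sin^2\theta_{\rm eff}^{\rm lept}$ and $M_W$ are known through their leading term, which is proportional to $m_H^4$. We obtain the next term, proportional to $m_H^2\ln m_H^2$, in closed form. It has the opposite sign, and it includes the first contribution to the $U$-parameter that grows like a power of $m_H$. For every $n\ge1$ we express the coefficient of $m_H^{2n}\ln m_H^2$ at $n+2$ loops through four constants of $(n+1)$-loop order. For one combination of observables this also fixes the leading four-loop term.

PACS: 12.15.Lk, 14.80.Bn

## 1. Introduction

The Standard Model is tested through relations between precisely measured quantities, and these relations depend on the Higgs mass $m_H$. The measured value, 125 GeV, is not large compared with $M_W$. The limit $m_H\gg M_W$ is still of interest for two reasons. It shows how a strongly coupled scalar sector affects precision observables, and it provides analytic tests for multi-loop calculations.

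At one loop the dependence on $m_H$ is logarithmic [1]. At two loops it is quadratic, with small coefficients [2], and at $l$ loops it grows at most with the power $m_H^{2l-2}$ [3]. Boughezal, Tausk and van der Bij computed the three-loop $m_H^4$ terms [4], which are reviewed in [5]. These terms have the same sign as the one-loop logarithms, and they leave the $U$-parameter unchanged.

The bosonic two-loop corrections are now known for arbitrary $m_H$ [6]. Other three-loop results concern closed fermion loops [7] or the limit of vanishing electroweak gauge couplings [8]. To our knowledge, the large-$m_H$ expansion of the bosonic three-loop corrections has not been taken beyond its first term.

Here we derive the second term. We use the renormalization group of the electroweak chiral Lagrangian [9,10], following Weinberg's method for finding logarithms in an effective theory [11]. The matching of this Lagrangian to the Standard Model was studied in [12]. The two-loop vertices that we need were computed by van der Bij [13] and by Borodulin and Jikia [14]. The one-loop logarithms induced by anomalous triple and quartic couplings are given in [15]. We rederive them, together with those induced by the operators responsible for $S$ and $T$ themselves.

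Fermions are massless and closed fermion loops are omitted. The inputs are $\alpha=e^2/4\pi$, $G_F$, $M_Z$ and the Higgs pole mass. We write $s,c,t$ for the sine, cosine and tangent of the tree-level mixing angle, with $s^2c^2=\pi\alpha/(\sqrt2G_FM_Z^2)$, and define

$$
h=\frac{\alpha}{4\pi s^2},\qquad r=\frac{m_H^2}{c^2M_Z^2},\qquad X=hr,\qquad L=\ln r .
\tag{1}
$$

Beyond the leading power, vertex corrections contribute and the self-energies cannot be truncated at order $q^2$. We therefore define $S,T,U$ [16] and the further parameter $V$ [17] directly from observables:

$$
\begin{aligned}
1/\rho&=1-\Delta\rho=1-\alpha T, &\qquad s_{\rm eff}^2(1-s_{\rm eff}^2)&=s^2c^2(1-\alpha T)+\tfrac14\alpha S,\\
1/\rho_Z&=1-\alpha(T+V), &\frac{\pi\alpha}{\sqrt2G_FM_W^2}&=s_{\rm eff}^2-\tfrac14\alpha(S+U).
\end{aligned}
\tag{2}
$$

Here $\rho$ is the ratio of neutral- to charged-current strengths at zero momentum transfer, and $s_{\rm eff}^2=\sin^2\theta^{\rm lept}_{\rm eff}$. The on-shell $Z$ couples to leptons as $(4\sqrt2G_FM_Z^2\rho_Z)^{1/2}(T^3-Qs^2_{\rm eff})$. When linearized, (2) gives the relations used in [4,5]. Only the $m_H$-dependent parts of the four parameters will concern us.

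## 2. Calculation and renormalization

### The effective Lagrangian

We expand in the gauge couplings at fixed $X$. A term of relative order $g^{2k}X^n$ belongs to loop order $k+n$. The results of [4] are of order $g^2X^2$, and we want the logarithms at order $g^4$.

In the expansion by regions [18], the subgraphs with momenta of order $m_H$ become local vertices for the light fields. We use a Euclidean metric, absorb the couplings into the gauge fields, and set $x=g^2$, $y=g'^2$, $f=v^2/4$. The Goldstone fields $\pi^a$ enter through the gauge transform of $W_\mu$:

$$
\mathcal W_\mu=W_\mu+D_\mu\pi+\tfrac12D_\mu\pi\times\pi+\dots,\qquad D_\mu\pi=\partial_\mu\pi+W_\mu\times\pi .
$$

With $\mathcal V^a_\mu=\mathcal W^a_\mu-\delta^{a3}B_\mu$, the bosonic Lagrangian is

$$
\begin{aligned}
\mathcal L={}&\frac{W^a_{\mu\nu}W^a_{\mu\nu}}{4x}+\frac{B_{\mu\nu}B_{\mu\nu}}{4y}
+\frac f2\left(\mathcal V^a_\mu\mathcal V^a_\mu-a_0\mathcal V^3_\mu\mathcal V^3_\mu\right)-\frac{a_1}2B_{\mu\nu}\mathcal W^3_{\mu\nu}\\
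&+\frac12\left(a_3\mathcal W^a_{\mu\nu}+a_2\delta^{a3}B_{\mu\nu}\right)(\mathcal V_\mu\times\mathcal V_\nu)^a
-\frac{a_4}4(\mathcal V^a_\mu\mathcal V^a_\nu)^2-\frac{a_5}4(\mathcal V^a_\mu\mathcal V^a_\mu)^2 .
\end{aligned}
\tag{3}
$$

The coefficients $a_1,\dots,a_5$ are the $\alpha_1,\dots,\alpha_5$ of [10].

Momenta and gauge fields count as $O(gv)$. Each hard gauge propagator and each soft loop costs a factor $g^2$. The Lagrangian (3) is then complete at relative order $g^2$, to all orders in $X$, for the following reasons.

- Hard graphs without gauge propagators respect $O(4)$. They generate the kinetic terms, $f$ and $a_1,\dots,a_5$, with $a_2=a_3$. The remaining invariant, $(D_\mu\mathcal V_\mu)^2$, is removed by a redefinition of $\pi$.
- Hard graphs with one gauge propagator correct $f$ and generate $a_0\propto y$.
- Hard graphs with an external fermion line are scaleless unless they contain at least two gauge propagators.

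We renormalize (3) in the $\overline{\rm MS}$ scheme. The hard graphs have only one scale, so the coefficients contain no logarithms at $\mu=m_H$.

The use of the pole mass does not spoil this. It is the pole of the correlator of the singlet $\Phi^\dagger\Phi$, where $\Phi$ is the Higgs doublet. Soft regions affect it only through expectation values of gauge-invariant operators. The lowest of these are quadratic in $\mathcal V$, and their expectation values are of order $g^4f$. No $\ln M_W$ therefore enters its relation to the Lagrangian parameters at relative order $g^2$.

At $\mu=m_H$, with $X_H=m_H^2/(16\pi^2f(m_H))$, we can thus write

$$
\begin{aligned}
16\pi^2a_0&=y\sum_n\tau_nX_H^n, &\qquad 16\pi^2a_1&=-\frac14\sum_n\sigma_nX_H^n,\\
16\pi^2a_2=16\pi^2a_3&=\sum_n\kappa_nX_H^n, &16\pi^2(5a_4+2a_5)&=\sum_n\eta_nX_H^n,
\end{aligned}
\tag{4}
$$

up to non-logarithmic terms of higher order in $g^2$. The constants with index $n$ are pure numbers of $(n+1)$-loop order. The sums start at $n=0$, except that tree-level Higgs exchange gives $\eta_{-1}=1$.

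If the observables are evaluated at $\mu=M_W$, all logarithms of $m_H$ come from the running between the two scales. At order $g^4$ this running has two sources:

- Graphs built from lowest-order vertices, with up to two loops, have divergences independent of $X$.
- One-loop graphs with one insertion of an $a_i$ have divergences linear in the $a_i$.

The order-$g^2$ running of the $a_i$ is itself independent of $X$. It follows that $L^2$ occurs at order $g^4$ only with $X^0$. For $n\ne0$, the coefficient of $g^4X^nL$ is determined by one-loop divergences, which we now compute.

### One-loop divergences

We use the Landau gauge. Goldstone bosons and ghosts are then massless, and the Goldstone bosons do not couple to the fermions. Box graphs, fermion self-energies and abelian vertex graphs have no ultraviolet divergence, also with an $a_i$ inserted. External gauge fields can be taken transverse. All divergences below are coefficients of $1/(16\pi^2\varepsilon)$ in $4-2\varepsilon$ dimensions, to first order in the $a_i$.

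The gauge propagators are $(\delta_{\mu\nu}-k_\mu k_\nu/k^2)(G^{ij}/k^2-M^{ij}/k^4+\dots)$, where

$$
G^{11}=G^{22}=G^{33}=x,\quad G^{BB}=y,\quad G^{3B}=xya_1,\quad M^{11}=M^{22}=x^2f .
$$

In the neutral sector $M^{ij}=f(1-a_0)b^ib^j$, with $b^3=x(1-ya_1)$ and $b^B=-y(1-xa_1)$. The Goldstone propagators are $1/(fk^2)$ for $\pi^{1,2}$ and $1/(f(1-a_0)k^2)$ for $\pi^3$.

Put $Z=W^3-B$ and $F=a_3W^3+a_2B$. From here on, field strengths denote abelian curls. The cubic gauge vertex is

$$
\sum_{A=W^3,B}\left[\lambda_AA_{\mu\nu}W^1_\mu W^2_\nu+\omega_A\left(W^1_{\mu\nu}W^2_\mu-W^2_{\mu\nu}W^1_\mu\right)A_\nu\right],
\tag{5}
$$

with $\lambda_3=\omega_3=1/x+a_3$, $\lambda_B=a_2-a_1$ and $\omega_B=-a_3$. Apart from the $a_4,a_5$ terms, the quartic gauge vertex is

$$
\left(\tfrac1{2x}+a_3\right)Q(W^1;W^2,W^2)+\sum_{j=1,2}Q\left(W^j;W^3,\tfrac1{2x}W^3+a_3Z\right),
\tag{6}
$$

where $Q(A;P,P')=A^2\,P\cdot P'-(A\cdot P)(A\cdot P')$. The Goldstone vertices that contribute are

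$$
\begin{aligned}
&-f(B+a_0Z)_\mu W^1_\mu\pi^2-\tfrac12a_1B_{\mu\nu}W^1_{\mu\nu}\pi^2+\left(F_{\mu\nu}W^1_\mu-a_3W^1_{\mu\nu}Z_\mu\right)\partial_\nu\pi^2,\\
&\tfrac f2(W^3+B+a_0Z)_\mu(\pi^1\partial_\mu\pi^2-\pi^2\partial_\mu\pi^1)+F_{\mu\nu}\partial_\mu\pi^1\partial_\nu\pi^2,\\
&\tfrac f2(1-a_0)W^1_\mu(\pi^2\partial_\mu\pi^3-\pi^3\partial_\mu\pi^2)+a_3W^1_{\mu\nu}\partial_\mu\pi^2\partial_\nu\pi^3 .
\end{aligned}
\tag{7}
$$

The first and third lines have partners obtained by rotating $1\to2$, $2\to-1$. Vertices with $\pi^3$ and two gauge fields have no lowest-order term to interfere with, and Goldstone tadpoles are scaleless.

Let the external line have momentum $q$ and polarization $e_0$, and let the internal lines have momenta $k$ and $-k-q$. We write $\langle\cdots\rangle$ for the divergence of the loop integral, with unit-residue propagators of masses $m_1,m_2$ and a sum over transverse internal polarizations $e_1,e_2$. Expanding at large $k$ and averaging over directions gives the following building blocks.

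- **Two gauge lines.** Define $E_1=(q\cdot e_1)(e_0\cdot e_2)$, $E_2=-(q\cdot e_2)(e_0\cdot e_1)$ and $E_3=-(k\cdot e_0)(e_1\cdot e_2)$. A field strength on the external leg of (5) gives $i(E_1+E_2)$. On the internal legs it gives $i(E_2+E_3)$ and $i(E_1+E_3)$. The integrals are
$$
\begin{gathered}
\langle E_{1}^2\rangle=\langle E_{2}^2\rangle=\tfrac{13}{24}q^2,\qquad\langle E_1E_2\rangle=-\tfrac1{24}q^2,\qquad\langle E_{1}E_3\rangle=\langle E_{2}E_3\rangle=\tfrac18q^2,\\
\langle E_3^2\rangle=-\tfrac{11}{24}q^2-\tfrac34(m_1^2+m_2^2).
\end{gathered}
$$
The interference with the Yang–Mills vertex is therefore $\frac52q^2$ for the external leg, and $\frac56q^2-\frac32(m_1^2+m_2^2)$ for each internal leg.

- **One gauge line and one Goldstone line.** Define $E=e_0\cdot e_1$ and $R=(q\cdot e_1)(k\cdot e_0)-(q\cdot k)E$. A product of two field strengths gives $2R$. The $\partial\pi$ vertices give $R-q^2E$ if the field strength is external and $R-k^2E$ if it is internal. The integrals are
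$$
\langle E^2\rangle=\tfrac34,\qquad\langle RE\rangle=\tfrac12q^2,\qquad\langle k^2E^2\rangle=\tfrac1{12}q^2-\tfrac34m_1^2 .
$$

- **Two Goldstone lines.** Both vertex structures are proportional to $k\cdot e_0$, and $\langle(k\cdot e_0)^2\rangle=-q^2/12$.

- **Gauge tadpoles.** Each contraction gives $-\frac34\delta_{\mu\nu}M^{ij}$.

- **The non-abelian fermion vertex.** Only the structure $E_3$ produces a divergence, and it multiplies the commutator of the two generators on the fermion line. In the Yang–Mills case the result is the standard Landau-gauge factor $\frac34C_Ax=\frac32x$. With (5), the isospin current acquires the coupling $\frac32x(W^a+xa_3\mathcal V^a)$. We remove it by shifting $W^a$, which moves it into the self-energies, as the pinch terms are moved in [15].

Each bubble enters the effective action as $-\frac12\langle S_3^2\rangle$, where $S_3$ is the cubic action. We write the divergent quadratic terms as $\frac12\Pi_c(W^1W^1+W^2W^2)+\Gamma_n$, and abbreviate $W=W^3$ in $\Gamma_n$. The contributions are:

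| graphs | contribution to $\Pi_c$ |
|---|---|
| gauge and ghost loops | $-\left(\frac{13}3+\frac{25}3xa_3\right)q^2+3xf\left[2-a_0-ya_1-ya_2+(4x+y)a_3\right]$ |
| tadpoles from (6) | $-\frac92xf\left[1-\frac12a_0-ya_1+(2x+y)a_3\right]$ |
| gauge–Goldstone | $-\frac34yf\left[1-2a_0-2ya_2+2xa_3\right]-yq^2\left[a_1-\frac56a_2+\frac12a_3\right]$ |
| two Goldstones | $\frac1{12}(1-a_0)q^2+a_3q^4/(6f)$ |
| fermion vertex | $-3(1+xa_3)(q^2+xf)$ |

| graphs | contribution to $\Gamma_n$ |
|---|---|
| gauge and ghost loops | $\left[3xf-\left(\frac{13}6+\frac{25}6xa_3\right)q^2\right]W^2+6x^2fa_3WZ+xq^2\left[\frac52(a_1-a_2)+\frac53a_3\right]WB$ |
| tadpoles from (6) | $-\frac94xfW^2-\frac92x^2fa_3WZ$ |
| gauge–Goldstone | $-\frac34xfB\left[B+2(a_0+xa_3)Z\right]-xq^2B\left[a_1B+\frac12F+\frac56a_3Z\right]$ |
| two Goldstones | $\frac1{24}q^2(W+B)\left[W+B+2a_0Z+2q^2F/f\right]$ |
| fermion vertex | $-\frac32(W+xa_3Z)\left[q^2(W-xa_1B)+xf(1-a_0)Z\right]$ |

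Their sums are

$$
\begin{aligned}
\Pi_c={}&-\tfrac34f\left[2x+y+(x-2y)a_0-2xya_1+2y(2x-y)a_2+4xya_3\right]\\
&-q^2\left[\tfrac{29}4+\tfrac1{12}a_0+ya_1-\tfrac56ya_2+\left(\tfrac{34}3x+\tfrac12y\right)a_3\right]+\frac{a_3q^4}{6f},
\end{aligned}
\tag{8}
$$

$$
\begin{aligned}
\Gamma_n={}&-\tfrac34xf(1-2a_0)Z^2+\frac{q^4(W+B)F}{12f}-q^2W^2\left[\tfrac{29}8-\tfrac1{12}a_0+\tfrac{17}3xa_3\right]\\
&+q^2WB\left[\tfrac1{12}+x\left(4a_1-\tfrac52a_2+\tfrac{11}6a_3\right)\right]
+q^2B^2\left[\tfrac1{24}-\tfrac1{12}a_0-x\left(a_1+\tfrac12a_2-\tfrac56a_3\right)\right].
\end{aligned}
\tag{9}
$$

The operators $a_4$ and $a_5$ contribute only tadpoles. They shift the coefficient of $\frac12\mathcal V^a_\mu\mathcal V^a_\mu$, for each $a$, by

$$
\tfrac38\left[(2a_4+8a_5)(N_1+N_2+N_3)+(10a_4+4a_5)N_a\right],
\tag{10}
$$

where $N_1=N_2=x^2f$ and $N_3=(x+y)^2f$.

All divergences of the four-fermion amplitudes are thus absorbed by the quadratic form

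$$
\begin{gathered}
\tfrac12\left(f+\frac{q^2}x+wq^4\right)(W^1W^1+W^2W^2)+\tfrac12f(1-a_0)Z^2+\tfrac12q^2\left(K_{33}W^2+2K_{3B}WB+K_{BB}B^2\right),\\
K_{33}=\frac1x+u+wq^2,\qquad K_{3B}=-a_1+zq^2,\qquad K_{BB}=\frac1y+w'q^2 .
\end{gathered}
\tag{11}
$$

The new parameters $u,w,w',z$ affect the observables first at order $g^4$. Let a dot denote the derivative with respect to $\ell=\ln(m_H^2/\mu^2)/16\pi^2$. Comparing (8)–(10) with (11), we find

$$
\begin{aligned}
\dot a_0={}&-\tfrac34y-\tfrac94(x-y)a_0+\tfrac32xya_1+\tfrac32y(y-2x)a_2-3xya_3-\tfrac34y(2x+y)(5a_4+2a_5),\\
\dot a_1={}&-\tfrac1{12}-x\left(4a_1-\tfrac52a_2+\tfrac{11}6a_3\right),\\
\dot u={}&\tfrac14a_0+y\left(a_1-\tfrac56a_2+\tfrac12a_3\right),\\
\dot w={}&\frac{a_3}{6f},\qquad\dot w'=\frac{a_2}{6f},\qquad\dot z=\frac{a_2+a_3}{12f}.
\end{aligned}
\tag{12}
$$

The running of $f$ and $y$ is needed only at lowest order:

$$
\dot f=-\tfrac34(2x+y)f,\qquad\dot y=-\tfrac1{12}y^2 .
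\tag{13}
$$

### Checks

We have tested these equations in four ways.

- **Electromagnetic gauge invariance.** The mass terms in the five rows of $\Gamma_n$ add up to a multiple of $Z^2$, so the photon remains massless.

- **A field redefinition.** Substitute $B\to B+\delta\,\mathcal V^3$ in the lowest-order Lagrangian. This produces $a_0=2\delta$, $a_1=a_2=-\delta/y$ and $y\to y(1+2\delta)$. It also couples $\mathcal V^3$ to the hypercharge current, which adds no divergence to charged-current amplitudes. Hence $\Pi_c$ must be unchanged, and (8) has this property at each power of $q^2$.

- **Earlier results.** The $a_2,\dots,a_5$ terms reproduce the logarithms in eqs. (18a) and (18b) of Alam, Dawson and Szalapski [15]. Their $S$ is $16\pi(-a_1-M_Z^2z)$ in our notation.

- **The linear theory.** If the Higgs field is restored, $a_0$ and $a_1$ become the dimension-six operators $Q_{HD}$ and $Q_{HWB}$. Omitting terms proportional to $m_H^2$, loops with one Higgs and one gauge line add
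$$
\begin{gathered}
\delta\dot f=-\tfrac34xf,\qquad \delta\dot u=-\tfrac14a_0-ya_1,\\
\delta\dot a_0=\tfrac34y-\tfrac94(x+y)a_0-\tfrac32xya_1,\qquad
\delta\dot a_1=\tfrac1{12}-\tfrac16a_0-\tfrac12(x+y)a_1 .
\end{gathered}
$$
The $a_0$ and $a_1$ terms in $\dot u$ then cancel, as they must at dimension six. The $a_0$ terms leave a structure $\frac16a_0q^2BZ$, which the $B$ equation of motion turns into a contribution $-\frac13ya_0$ to $\dot a_0$. The diagonal rates of $a_1/f$ and $a_0/f$ become $-\frac94x+\frac14y$ and $-\frac94x+\frac5{12}y$. These are the gauge parts of the known anomalous dimensions [19].

### Relation to the observables

At tree level, (11) gives

$$
f=\frac1{4\sqrt2G_F},\qquad\frac1{e^2}=\frac1x+\frac1y-2a_1+u,\qquad\frac f{M_W^2}=\frac1x-wM_W^2,\qquad\rho=\frac1{1-a_0}.
$$

At the $Z$ pole, $q^2=-M_Z^2$, the null vector of the neutral form is $(W,B)\propto(1-s^2_{\rm eff},-s^2_{\rm eff})$. With $K_\gamma=K_{33}+K_{BB}+2K_{3B}$, this means

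$$
K_\gamma s^2_{\rm eff}=K_{33}+K_{3B},\qquad K_\gamma s_{\rm eff}^2(1-s_{\rm eff}^2)=\frac{f(1-a_0)}{M_Z^2}+K_{3B}.
$$

The residue of the pole gives $\rho_Z$. Inserting these relations into (2), we obtain

$$
\begin{aligned}
\alpha T&=a_0, &\quad\frac S{16\pi}&=-a_1+M_Z^2\left[s^2c^2(w+w'+2z)-z\right],\\
\alpha V&=\frac{M_Z^4}f\left(c^4w+s^4w'-2s^2c^2z\right), &\frac U{16\pi}&=u+s^2M_Z^2\left[s^2(w'+2z)-c^2w\right].
\end{aligned}
\tag{14}
$$

These expressions are exact in $a_0$ and $a_1$ and linear in the other four parameters.

Loop corrections at $\mu=M_W$ must still be added to (14). Through order $g^4$ they are at most linear in the $a_i(M_W)$. At lowest order each $a_i(M_W)$ is the sum of a series in $X$ and a multiple of $L$. These corrections therefore contain no product $X^nL$ with $n\neq0$.

It remains to express the boundary values (4) through the inputs. Equation (13) gives

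$$
X_H=X\left[1-\tfrac34(2+t^2)hL\right],\qquad y(m_H)=y(M_W)\left[1+\tfrac1{12}t^2hL\right].
\tag{15}
$$

Varying $x$ and $y$ at fixed $e$, $f$ and $M_Z^2=f(1-a_0)(x+y-2xya_1)$ gives

$$
y(M_W)=\frac{e^2}{c^2}\left[1-\frac{t^2(a_0+2xa_1)}{1-t^2}\right].
\tag{16}
$$

Here $a_0=t^2h\left(\sum\tau_nX^n-\frac34L\right)$ and $xa_1=-h\left(\frac14\sum\sigma_nX^n+\frac1{12}L\right)$. In (15) and (16) we have dropped corrections of order $h$ that do not depend on $m_H$.

### The matching constants

Let $C={\rm Cl}_2(\pi/3)$. By (14), the leading results of [2,4] determine

$$
\begin{aligned}
\tau_1&=-\tfrac{21}{64}+\tfrac9{32}\pi\sqrt3+\tfrac3{32}\pi^2-\tfrac98\sqrt3\,C=0.14987, &\quad\tau_2&=-1.7282,\\
\sigma_1&=-\tfrac{35}{72}-\tfrac18\pi\sqrt3+\tfrac7{54}\pi^2=0.11311, &\sigma_2&=1.1105 .
\end{aligned}
\tag{17}
$$

The closed forms of $\tau_2$ and $\sigma_2$ are given in [4].

For $\kappa_1$ and $\eta_1$ we use three two-loop vertices from section 4 of [14]. They are stated in the on-shell scheme, with $g=e/s_W$ and $\xi=hX$.

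- The Yang–Mills coupling of the $ZW^+W^-$ vertex is $gc_W(1+\xi C_3/c_W^2)$.
- The correction to the $W^+W^-W^+W^-$ vertex contains $g^2\xi C_W$ times the tensor that pairs equal charges.
- The $ZZZZ$ vertex is $g^2\xi C_Z/c_W^4$ times the sum of the three pairings.

The constants are

$$
\begin{aligned}
C_3&=-\tfrac{217}{1152}-\tfrac5{32}\pi\sqrt3-\tfrac5{1728}\pi^2+\tfrac9{16}\sqrt3\,C=-0.078309,\\
C_W&=\tfrac{17}{384}-\tfrac{11}{16}\pi\sqrt3-\tfrac{23}{1728}\pi^2+\tfrac{97}{48}\sqrt3\,C=-0.275572,\\
C_Z&=\tfrac{337}{64}+\tfrac{105}{64}\pi\sqrt3-\tfrac{557}{576}\pi^2-2\sqrt3\,C-\tfrac{39}{16}\pi C+\tfrac{63}{16}\zeta(3)=-1.90594 .
\end{aligned}
\tag{18}
$$

The operator $(D_\mu\mathcal V_\mu)^2$ does not contribute to these structures.

We evaluate the same vertices from (3). The tree-level relations above give $x=g^2[1+\xi(\frac12\sigma_1-\tau_1)]$. The $ZWW$ coupling is $[M_Z^2/(f(1-a_0))]^{1/2}(1-s^2_{\rm eff}+xa_3)$, and the Yang–Mills quartic $W$ coupling is $x(1+2xa_3)$. Writing the two-loop parts of $xa_4$ and $xa_5$ as $\xi\hat a_4$ and $\xi\hat a_5$, we find

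$$
C_3=\kappa_1+\tfrac14\sigma_1-\tfrac12\tau_1,\qquad C_W=2\hat a_4+4C_3,\qquad C_Z=2(\hat a_4+\hat a_5).
$$

Hence $\eta_1=C_Z+\frac32C_W-6C_3$, and

$$
\begin{aligned}
\kappa_1&=-\tfrac{133}{576}+\tfrac1{64}\pi\sqrt3+\tfrac5{432}\pi^2=-0.03165,\\
\eta_1&=\tfrac{4963}{768}+\tfrac{99}{64}\pi\sqrt3-\tfrac{1117}{1152}\pi^2-\tfrac{75}{32}\sqrt3\,C-\tfrac{39}{16}\pi C+\tfrac{63}{16}\zeta(3)=-1.84944 .
\end{aligned}
\tag{19}
$$

The $\gamma W^+W^-$ vertex was not used in this determination. Its anomalous magnetic term is predicted to have the coefficient $2\kappa_1+\frac14\sigma_1=-\frac7{12}+\frac1{18}\pi^2$, which is the number found in [14].

## 3. Results and conclusion

We integrate (12) from $m_H$ to $M_W$, insert the result into (14), and use (15) and (16). For every $n\ge1$, the $(n+2)$-loop terms in the expansion at fixed $G_F$, $M_Z$ and $m_H$, with $\alpha$ as the remaining input, are

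$$
\begin{aligned}
4\pi S^{(n+2)}&=\sigma_{n+1}X^{n+1}+hX^n\left[S_nL+O(1)\right],\\
4\pi c^2T^{(n+2)}&=\tau_{n+1}X^{n+1}+hX^n\left[T_nL+O(1)\right],\\
4\pi U^{(n+2)}&=hX^n\left[U_nL+O(1)\right],\\
4\pi V^{(n+2)}&=hX^n\left[V_nL+O(1)\right].
\end{aligned}
\tag{20}
$$

Here $O(1)$ stays bounded as $m_H\to\infty$, and

$$
\boxed{
\begin{aligned}
S_n&=-\left[4+\tfrac34n(2+t^2)\right]\sigma_n-\tfrac23\left[4+c^2(1-t^2)^2\right]\kappa_n,\\
T_n&=-\tfrac34(2+t^2)(n\tau_n+\eta_n)-\frac{27-57t^2+10t^4}{12(1-t^2)}\,\tau_n-\frac{3\sigma_n}{8(1-t^2)}-\tfrac32(4-t^2)\kappa_n,\\
U_n&=t^2\left[\tau_n-\sigma_n-\tfrac23(3-4s^2)\kappa_n\right],\\
V_n&=\frac{(1-t^2)^2}{6s^2}\,\kappa_n .
\end{aligned}}
\tag{21}
$$

The terms proportional to $n$ come from $X_H$ in (15). The remaining $\tau_n$ and $\sigma_n$ terms of $T_n$ are the sum of three pieces:

- The mixing in (12) gives $-\frac94(1-t^2)\tau_n-\frac38\sigma_n$.
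- The running of $y$ gives $\frac1{12}t^2\tau_n$.
- Equation (16), applied to both the boundary value of $a_0$ and its one-loop logarithm, gives $t^2\left[(\frac16+\frac32t^2)\tau_n-\frac38\sigma_n\right]/(1-t^2)$.

The formula also applies at $n=-1$, where it can be tested. With $\eta_{-1}=1$ it gives

$$
\Delta\rho=-\frac{3(M_Z^4-M_W^4)}{64\pi^2f\,m_H^2}\,L ,
$$

which is the corresponding term in the expansion of the exact one-loop result.

**Three loops.** Equations (17), (19) and (21) give the $m_H^2\ln m_H^2$ terms in closed form for any mixing angle. For $s^2=0.23$,

$$
\begin{aligned}
S^{(3)}&=\frac{h^2}{4\pi}\left[1.1105\,r^2-0.5550\,r\ln r+O(r)\right],\\
T^{(3)}&=\frac{h^2}{4\pi c^2}\left[-1.7282\,r^2+2.852\,r\ln r+O(r)\right],\\
U^{(3)}&=\frac{h^2}{4\pi}\left[0.0241\,r\ln r+O(r)\right],\\
V^{(3)}&=\frac{h^2}{4\pi}\left[-0.0113\,r\ln r+O(r)\right].
\end{aligned}
\tag{22}
$$

Solving (2) for $s^2_{\rm eff}$ and $M_W$ also produces products of the one-loop logarithm with the two-loop $m_H^2$ term. Define $d=c^2-s^2$, $p_L=\frac1{12}+\frac34s^2$ and $p_X=\frac14\sigma_1-s^2\tau_1$. The coefficients of $h^3r\ln r$ in $s^2_{\rm eff}$ and in $M_W/(cM_Z)$ are then

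$$
\begin{aligned}
D_s&=\frac{s^2}d\left(\tfrac14S_1-s^2T_1\right)+\frac{2s^4p_Lp_X}{d^3}=-0.3395,\\
D_W&=-\frac{D_s}{2s^2}+\frac{S_1+U_1}8+\frac34\left(\frac{p_L}d-\frac1{12}\right)\left(\frac{p_X}d-\frac{\sigma_1}4\right)=0.6601 .
\end{aligned}
\tag{23}
$$

With $\alpha=1/137$ and $M_W=80.4$ GeV, the shifts are, up to terms of order $r$,

$$
\begin{aligned}
\Delta^{(3)}\rho&=\left(-8.3\,r^2+13.7\,r\ln r\right)\times10^{-9},\\
\Delta^{(3)}\sin^2\theta^{\rm lept}_{\rm eff}&=\left(4.6\,r^2-5.5\,r\ln r\right)\times10^{-9},\\
\Delta^{(3)}M_W&=\left(-6.3\,r^2+8.5\,r\ln r\right)\times10^{-4}\ {\rm MeV}.
\end{aligned}
\tag{24}
$$

The $r^2$ terms are those of [4,5], and the $r\ln r$ terms are new. At $m_H=5M_W$ the new terms reduce the three shifts by 21%, 15% and 17%, respectively. For $\sin^2\theta^{\rm lept}_{\rm eff}$ the new term exceeds the two-loop $m_H^2$ term once $m_H\gtrsim5M_W$.

**Four loops.** The constant $\kappa_n$ cancels in the combination

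$$
\tilde U=U+\frac{4s^4c^2(3-4s^2)}{(c^2-s^2)^2}\,V ,
$$

which has no $m_H^6$ term at four loops. Its leading four-loop term is therefore fixed by $\tau_2$ and $\sigma_2$:

$$
\tilde U^{(4)}=\frac{t^2h^3}{4\pi}\left[(\tau_2-\sigma_2)\,r^2\ln r+O(r^2)\right],\qquad\tau_2-\sigma_2=-2.839 .
\tag{25}
$$

We have not computed the non-logarithmic $m_H^2$ terms at three loops, and they can compete with the new terms when $\ln r$ is not large. At four loops, the separate logarithms in $S,T,U,V$ require the unknown constants $\kappa_2$ and $\eta_2$. The $m_H^6$ terms in $S$ and $T$ are also unknown.

The new three-loop terms act in the direction of a lighter Higgs boson, so they bear on the question asked in [4,5]: can higher orders make a heavy Higgs boson look light? In (24), their size relative to the leading terms is $\ln r/r$ times 1.65, 1.18 and 1.36. Since $\ln r/r<0.37$ for all $r>1$, they never reverse the sign of the leading three-loop correction. The negative answer of [4,5] therefore holds through the second term of the large-mass expansion.
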